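# A short proof of the categorical orbifold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a condensable algebra in a modular fusion category. Dong, Ng, Ren and Xu constructed a canonical basis of $\operatorname{End}(A)$, identified the algebra automorphisms of $A$ within it, and showed that the twisted modules form the maximal group extension of the local modules. We give a short direct proof. By Schur's lemma, the image of the fusion action is an ideal for convolution. By modularity, it contains the convolution unit. Categorical Schur–Weyl duality, the main input of the earlier proof, becomes a by-product.

## 1. Introduction

### 1.1. Setting

Let $\mathcal C$ be a modular fusion category over $\mathbb C$ with braiding $R$. Let $(A,m,u)$ be a *condensable* algebra in $\mathcal C$. This means that $A$ is commutative, $\operatorname{Hom}(\mathbf 1,A)=\mathbb Cu$, $\theta_A=\mathrm{id}$, $\dim A\neq0$, and the pairing $\varepsilon m$ is nondegenerate, where $\varepsilon u=\mathrm{id}_{\mathbf 1}$. Put $E=\operatorname{End}_{\mathcal C}(A)$, and let $G\subset E$ be the group of algebra automorphisms.

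Let $\mathcal D=\mathcal C_A$ be the spherical fusion category of right $A$-modules $(X,\mu_X)$. We write $\odot$ for $\otimes_A$, $d$ for the dimension in $\mathcal D$, $d_+$ for the Frobenius–Perron dimension, and $\mathrm{Gr}$ for the complexified Grothendieck ring. The *fusion action* $\rho:\mathrm{Gr}\to E$ encircles $A$ by a module; its definition is recalled in §3.

For $g\in G$, the category $\mathcal D_g$ of *$g$-twisted modules* is defined by
$$\mu_XR_{A,X}R_{X,A}=\mu_X(X\otimes g).$$
Thus $\mathcal D_1=\mathcal C_A^0$ is the category of local modules.

A *block* is the set of simple objects of an indecomposable $\mathcal D_1$-bimodule summand of $\mathcal D$. Let $M_1$ be the block of simple local modules. For a block $M$ and $\delta\in\{d,d_+\}$, put
$$b_M^\delta=\frac1{n_\delta}\sum_{X\in M}\delta(X)X,\qquad n_\delta=\sum_{L\in M_1}\delta(L)^2 .$$
We abbreviate $b_M=b^d_M$, $b_M^+=b_M^{d_+}$, $b_1^\delta=b_{M_1}^\delta$ and $w_M=d(b_M)=\dim M/\dim\mathcal D_1$.

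(This is the normalization of [DNRX2, Proposition 6.1 and Theorem 5.6], and the one required by the formulas of Theorem 7.2 there. Some displays in §§6–7 of that paper divide by the dimension of $M$ instead.)

Finally, put
$$\mathcal G=\{b_M^+ : d_+(b_M^+)=1\},$$
and let $\mathcal E\subset\mathcal D$ be additively generated by the simple $X$ with $b_1^+X\in\mathbb R_{>0}\,\mathcal G$. These are $G(\mathcal C_A^0,\mathcal C_A)$ and $E(\mathcal C_A^0,\mathcal C_A)$ in [DNRX2].

A *reality-based algebra* is a finite-dimensional algebra with a basis containing $1$ and an involutive antiautomorphism $*$ permuting that basis. Its structure constants must be real, and for basis elements $a,b$ the coefficient of $1$ in $ab$ must be positive exactly when $b=a^*$.

### 1.2. The theorems

The paper [DNRX2] has two main theorems, numbered 4.4 and 7.2 there. They are contained in Theorems A and B respectively.

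**Theorem A.** *Let $A$ be an algebra in any tensor category. Suppose that $A$ is simple as a right $A$-module and that $\operatorname{Hom}(\mathbf 1,A)$ is one-dimensional. Then the algebra automorphisms of $A$ are linearly independent. In particular, there are at most $\dim\operatorname{End}(A)$ of them.*

**Theorem B.** *In the setting of §1.1 the following hold.*

1. *The element $b_1$ is a central idempotent, and $\mathrm{Gr}\,b_1$ is a reality-based algebra with basis $\{b_M\}$. The fusion action restricts to an algebra isomorphism $\mathrm{Gr}\,b_1\to E$. For every $X\in M$,*
$$\rho(b_M)=\frac{w_M}{d(X)}\,\rho(X).$$
2. *For each $g\in G$, the simple $g$-twisted modules form exactly one block $M_g$, and $\rho(b_{M_g})=g$. The map $g\mapsto b^+_{M_g}$ is a group isomorphism $G\to\mathcal G$. Hence*
$$G=\{\rho(b_M): d_+(b_M^+)=1\}.$$
3. *We have $\mathcal E=\bigoplus_{g\in G}\mathcal D_g$. The fusion subcategories of $\mathcal D$ that are faithfully graded by a group, with trivial component $\mathcal D_1$, are exactly the categories $\bigoplus_{g\in H}\mathcal D_g$ for subgroups $H\le G$. The grading group is then isomorphic to $H$.*

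### 1.3. Previous work

The relation between twisted modules and group gradings goes back to Kirillov [K] and Müger [Mü]; see also McRae [Mc]. For conformal nets, the action of the double coset algebra appears in work of Xu [X] and Bischoff [B]. For condensable algebras, the fusion action is due to Riesen [R] and to Dong, Ng, Ren and Xu [DNRX1]. The latter proved the Schur–Weyl duality $\mathrm{Gr}\,b_1\cong E$, using generalized Frobenius–Schur indicators and the equivalence $Z(\mathcal D)\simeq\mathcal C\boxtimes\mathcal D_1^{\mathrm{rev}}$.

The only proof of Theorem B in full generality that I know is that of [DNRX2]. It starts from Schur–Weyl duality and has three further components:

- Twisted modules are constructed by passing to the fixed algebra of a cyclic group, proving that algebra condensable, and decomposing $A$ into invertible modules over it.
- Automorphisms are obtained from gradings by an eigenvector calculation.
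- The canonical basis is obtained from a theory of table algebras and from Schaumann's results on module traces.

Theorem A is proved in [DNRX2] by a trace calculation. That proof assumes that the category is finite and ribbon, that $A$ is commutative, that $\mathbf 1$ is a summand of $A$, and that $\dim A\ne0$. For connected commutative separable algebras, the result also follows from Bischoff and Davydov [BD, §2].

### 1.4. What is new

The contribution is the proof. Theorem B is derived from three short lemmas and one counting identity. The only outside inputs are basic properties of $\mathcal C_A$ and of dimensions, listed in §3. Modularity is used once, as the invertibility of the $S$-matrix.

The proof needs no description of the Drinfeld center, indicators, fixed-point algebras, module traces or table algebra theory. It does not assume unitarity, and it reproves Schur–Weyl duality along the way. Theorem A gets a one-paragraph proof that removes the extra hypotheses above.

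Several tools are borrowed. Convolution on $E$ is studied in [B, BD], and Bischoff and Jones [BJ] found its idempotents for the canonical Lagrangian algebra. The operator in Lemma 2 extends the projector onto local modules of [KO], and its twisted version in [K], to arbitrary elements of $E$. The proof of Theorem A is the Chinese remainder proof of Dedekind's lemma.

## 2. Proof of Theorem A

For an automorphism $g$, let $A_g$ be the bimodule $A$ with its usual right action and with left action $\varphi_g=m(g\otimes A)$. It is simple. Since $\operatorname{End}_A(A)\cong\operatorname{Hom}(\mathbf 1,A)$ consists of scalars, $A_g\cong A_h$ forces $\varphi_g=\varphi_h$, and hence $g=h$. Moreover, $\varphi_g:A\otimes A\to A_g$ is a nonzero bimodule map.

For distinct $g_1,\dots,g_n$, the image of
$$(\varphi_{g_i})_i:A\otimes A\longrightarrow\bigoplus_iA_{g_i}$$
therefore has each of the pairwise nonisomorphic simple bimodules $A_{g_i}$ as a quotient. So it has length $n$, and the map is onto. If $\sum c_ig_i=0$, then $\sum c_i\varphi_{g_i}=0$, and surjectivity gives $c_i=0$ for all $i$. ∎

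## 3. Standard facts and the fusion action

We suppress associators and write an object for its identity morphism. The following facts are standard; see [KO, §§1, 3] and [EGNO]. Our conventions are those of [DNRX1, §2.2].

**The algebra.** Let $e:\mathbf 1\to A\otimes A$ be the copairing of $\varepsilon m$, divided by $\dim A$. Then
$$me=u,\qquad \Delta:=(m\otimes A)(A\otimes e)=(A\otimes m)(e\otimes A),\qquad(\varepsilon\otimes A)\Delta=\frac{\mathrm{id}_A}{\dim A}.\tag{1}$$
*Convolution* on $E$ is $f'*f=m(f'\otimes f)\Delta$. By (1), $(u\varepsilon)*f=f/\dim A$.

**The category.** The product $\odot$ is formed using the left action $\ell_X=\mu_XR_{X,A}^{-1}$. Its unit $I$ is the simple module $A$. The local modules form a fusion subcategory, and for local $L$ the braiding induces $L\odot X\cong X\odot L$.

Thus simple objects $X,Y$ lie in the same block exactly when $Y$ occurs in $X\odot L$ for some local $L$. Equivalently, $X^*\odot Y$ has a nonzero local summand. Duality permutes the blocks.

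Both $d$ and $d_+$ are characters of $\mathrm{Gr}$, invariant under duality. On simple objects, $d$ is real and nonzero and $d_+$ is positive. In particular $w_M>0$.

**Free modules.** The functor $F:\mathcal C\to\mathcal D$, $Fx=x\otimes A$, is a pivotal tensor functor. So $K=FA$ is an algebra in $\mathcal D$. The adjunction $\operatorname{Hom}_{\mathcal C}(x,A)\cong\operatorname{Hom}_{\mathcal D}(Fx,I)$ sends $f$ to $\hat f=m(f\otimes A)$, and
$$\widehat{fk}=\hat f\circ Fk,\qquad \widehat{m(f\otimes f')}=\hat f\odot\hat f'.$$

Identify $Fx\odot X$ with $x\otimes X$ through $x\otimes\ell_X$, and $X\odot Fx$ with $X\otimes x$ through $(\mu_X\otimes x)(X\otimes R_{x,A})$. Then
$$\hat f\odot X=\ell_X(f\otimes X),\qquad X\odot\hat f=\mu_X(X\otimes f).$$
The braiding $R_{A,X}$ becomes a morphism $\sigma_X:K\odot X\to X\odot K$ of $\mathcal D$. It is natural in $X$, and the hexagon axiom gives $\sigma_{X\odot Y}=(X\odot\sigma_Y)(\sigma_X\odot Y)$.

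**The second left action.** Since $A$ is commutative, each module has a second left action
$$\lambda_X=\mu_XR_{A,X}=(X\odot\widehat{\mathrm{id}_A})\,\sigma_X:\ K\odot X\to X .$$
It makes $X$ a left $K$-module in $\mathcal D$, naturally in $X$. The formulas above give, for $f\in E$ and $g\in G$,
$$\lambda_{X\odot Y}=(X\odot\lambda_Y)(\sigma_X\odot Y),\qquad (X\odot\hat f)\,\sigma_X=\lambda_X(Ff\odot X),\tag{2}$$
$$X\in\mathcal D_g\iff\lambda_X=\hat g\odot X.\tag{3}$$
By naturality, $\mathcal D_g$ is closed under sums and summands.

**The fusion action.** The partial trace of $\varphi:U\odot X\to V\odot X$ is
$$\operatorname{Tr}_X\varphi=(V\odot\mathrm{ev}'_X)(\varphi\odot X^*)(U\odot\mathrm{coev}_X):U\to V,$$
where $\mathrm{ev}'_X:X\odot X^*\to I$ is the pivotal evaluation. It is natural in $U$ and $V$, cyclic in $X$, and satisfies $\operatorname{Tr}_{X\odot Y}=\operatorname{Tr}_X\operatorname{Tr}_Y$.

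As in [DNRX2, §2], the fusion action is defined by
$$\widehat{\rho(X)}=\operatorname{Tr}_X\lambda_X .$$
It is additive in $X$, and $\rho(X)u=d(X)u$ because $\lambda_X$ is unital. For simple $X$ put
$$\chi_X=\rho(X)/d(X),\qquad\text{so that}\qquad\chi_Xu=u.$$

## 4. Three lemmas

**Lemma 1.**

- (a) *$\rho$ is a unital algebra homomorphism.*
- (b) *$\mathcal D_g\odot\mathcal D_h\subset\mathcal D_{gh}$.*
- (c) *$\chi_X$ depends only on the block of $X$.*
- (d) *If $X$ is simple and $X^*\odot X$ is local, then $X\in\mathcal D_g$ for some $g\in G$.*

*Proof.* (a) By (2),
$$\operatorname{Tr}_Y\lambda_{X\odot Y}=(X\odot\widehat{\rho(Y)})\,\sigma_X=\lambda_X(F\rho(Y)\odot X).$$
Applying $\operatorname{Tr}_X$ gives $\rho(X\odot Y)=\rho(X)\rho(Y)$. Since $I$ is local, $\rho(I)=\mathrm{id}$.

(b) If $Y\in\mathcal D_h$, then (2) and (3) give $\lambda_{X\odot Y}=\big(\lambda_X(Fh\odot X)\big)\odot Y$. For $X\in\mathcal D_g$ this equals $\widehat{gh}\odot X\odot Y$, which proves (b). For $h=1$ and arbitrary $X$ it says
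$$\lambda_{X\odot L}=\lambda_X\odot L\qquad(L\text{ local}).\tag{4}$$

(c) Let $X$ and $Y$ be simple, with $Y$ the image of an idempotent $q$ on $X\odot L$ for a local $L$. By naturality, cyclicity and (4),
$$\widehat{\rho(Y)}=\operatorname{Tr}_{X\odot L}\big(q\circ(\lambda_X\odot L)\big)=\operatorname{Tr}_X\big(\operatorname{Tr}_L(q)\circ\lambda_X\big).$$
The endomorphism $\operatorname{Tr}_L(q)$ of $X$ is a scalar, so $\chi_Y$ is a multiple of $\chi_X$. Both fix $u$, so they are equal.

(d) By naturality of $\lambda$, and by (4) with $L=X^*\odot X$,
$$(\mathrm{coev}_X\odot X)\,\lambda_X=(\lambda_X\odot X^*\odot X)(K\odot\mathrm{coev}_X\odot X).$$
Composing with $\mathrm{ev}'_X\odot X$ gives $d(X)\lambda_X=\widehat{\rho(X)}\odot X$. That is, $\lambda_X=\hat g\odot X$ with $g=\chi_X$.

Associativity of $\lambda_X$ now reads $(\hat g\circ Fm)\odot X=\hat g\odot\hat g\odot X$. Applying $\operatorname{Tr}_X$ gives $gm=m(g\otimes g)$, and we know $gu=u$. So $\ker g$ is a proper submodule of the simple module $A$, and is zero. As $A$ has finite length, $g\in G$. By (3), $X\in\mathcal D_g$. ∎

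The next lemma is the main step.

**Lemma 2.** *Let $X$ be simple. For every $f\in E$ there is a scalar $t_X(f)$ with*
$$\chi_X*f=t_X(f)\,\chi_X,\qquad m(\chi_X\otimes f)e=t_X(f)\,u.\tag{5}$$
*For $g\in G$,*
$$t_X(g)\ne0\iff X\in\mathcal D_g\iff\chi_X=g\iff t_X(g)=1.$$

*Proof.* Put
$$a_f=(K\odot\hat f)\,Fe:I\to K,\qquad r_f=(K\odot\hat f)\,F\Delta:K\to K.$$
The first formula for $\Delta$ in (1) gives $r_f=Fm\circ(K\odot a_f)$, so $r_f$ is right multiplication by $a_f$.

By Schur's lemma, $a_f$ acts on $X$ by a scalar: $\lambda_X(a_f\odot X)=t_X(f)\,\mathrm{id}_X$. Since $\lambda_X$ is associative,
$$\lambda_X(r_f\odot X)=t_X(f)\,\lambda_X.\tag{6}$$
Apply $\operatorname{Tr}_X$. The left side becomes $(\widehat{\rho(X)}\odot\hat f)F\Delta=\widehat{\rho(X)*f}$. This proves the first identity in (5). The second follows by composing with $u$, because $\Delta u=e$.

Let $g\in G$. Since $\hat g\circ Fm=\hat g\odot\hat g$, the second formula for $\Delta$ gives
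$$r_g=(K\odot\hat g\odot\hat g)(Fe\odot K)=a_g\circ\hat g.$$
So (6) becomes $t_X(g)\,(\hat g\odot X)=t_X(g)\,\lambda_X$.

If $t_X(g)\neq0$, it follows from (3) that $X\in\mathcal D_g$. If $X\in\mathcal D_g$, tracing (3) gives $\chi_X=g$. If $\chi_X=g$, then $t_X(g)u=m(g\otimes g)e=gme=u$, so $t_X(g)=1$. ∎

**Lemma 3.** *The map $\rho$ is surjective, and $\mathcal D_g\ne0$ for every $g\in G$.*

*Proof.* Since $A$ is commutative, the two left actions on a free module are
$$\lambda_{Fx}=(x\otimes m)(R_{A,x}\otimes A),\qquad \ell_{Fx}=(x\otimes m)(R_{x,A}^{-1}\otimes A).$$
Hence $\lambda_{Fx}=(\widehat{\mathrm{id}_A}\odot Fx)\circ F(R_{x,A}R_{A,x})$. The pivotal functor $F$ preserves partial traces, so
$$\rho(Fx)=\operatorname{Tr}_x(R_{x,A}R_{A,x}).$$

For simple $x$, this acts on each simple summand $y$ of $A$ by $S_{xy}/\dim y$, where $S_{xy}=\operatorname{tr}(R_{x,y}R_{y,x})$. Since $S$ is invertible, some linear combination of the $\rho(Fx)$ acts by $1$ on $y=\mathbf 1$ and by $0$ on every other simple $y$. This combination is $u\varepsilon$.

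By (5), the image of $\rho$ is closed under convolution on the right with any $f\in E$. It therefore contains $(u\varepsilon)*f=f/\dim A$. So $\rho$ is onto.

For $g\in G$, the linear map $f\mapsto m(f\otimes g)e$ is nonzero, since it sends $g$ to $u$. The $\chi_X$ span $E$, so it is nonzero on some $\chi_X$. Then $t_X(g)\ne0$, and $X\in\mathcal D_g$ by Lemma 2. ∎

## 5. Proof of Theorem B

Let $[\ ,\ ]$ be the bilinear form on $\mathrm{Gr}$ for which the simple objects are orthonormal. Let $Z\mapsto Z_{\mathrm{loc}}$ be the orthogonal projection onto the span of $M_1$. For simple $X,Y$ and $\delta\in\{d,d_+\}$, Frobenius reciprocity gives
$$\delta\big((X^*Y)_{\mathrm{loc}}\big)=\sum_{L\in M_1}\delta(L)\,[XL,Y]=n_\delta\,[Xb_1^\delta,Y].\tag{7}$$
Multiply by $\delta(Y)/n_\delta$ and sum over $Y$ in the block $M$ of $X$. Since $Xb_1^\delta$ is supported on $M$ and $\delta(b_1^\delta)=1$, we obtain the counting identity
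$$\delta\big((X^*b_M^\delta)_{\mathrm{loc}}\big)=\delta(X)\qquad(X\in M).\tag{8}$$

**Part 1.** By Lemma 1(c) we may write $\chi_M=\chi_X$ for $X\in M$. Then $\rho(b_M)=w_M\chi_M$, which is the formula in the theorem.

Define a linear functional $\tau$ on $E$ by $m(f\otimes A)e=\tau(f)u$. By Lemma 2 with $g=\mathrm{id}$, the value $\tau(\chi_X)$ is $1$ if $X$ is local and $0$ otherwise. Thus $\tau(\rho(Z))=d(Z_{\mathrm{loc}})$ for all $Z\in\mathrm{Gr}$.

Take $Z=X^*b_N$ with $X\in M$. Then $\rho(Z)=d(X)\,w_N\,\chi_{M^*}\chi_N$. If $N\ne M$ then $Z_{\mathrm{loc}}=0$, and if $N=M$ then (8) applies. Hence
$$\tau(\chi_{M^*}\chi_N)=\begin{cases}1/w_M&\text{if }N=M,\\0&\text{otherwise.}\end{cases}\tag{9}$$
So the $\chi_M$ are linearly independent. By Lemma 3 they are a basis of $E$.

For $X\in M$ and $Y\in N$, (7) gives $n_d[Xb_1,Y]=d(X)d(Y)\,\tau(\chi_{M^*}\chi_N)$. By (9),
$$Xb_1=\frac{d(X)}{w_M}\,b_M .$$
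The case $M=M_1$ shows that $b_1$ is idempotent. It is central because local modules are central in $\mathrm{Gr}$. The same formula shows that the $b_M$ form a basis of $\mathrm{Gr}\,b_1$. The homomorphism $\rho$ carries this basis to the basis $\{w_M\chi_M\}$ of $E$, so it restricts to an isomorphism $\mathrm{Gr}\,b_1\to E$.

Duality is an involutive antiautomorphism of $\mathrm{Gr}\,b_1$ with $b_M^*=b_{M^*}$. The structure constants are real because $d$ is real. Comparing coefficients of $I$ shows that the coefficient of $b_1$ in $b_Mb_N$ is $w_M>0$ if $N=M^*$, and $0$ otherwise. So $\mathrm{Gr}\,b_1$ is reality-based.

**Part 2.** By Lemmas 2 and 3, simple $g$-twisted modules exist, and they are exactly the simple $X$ with $\chi_X=g$. The $\chi_M$ are distinct, so these modules form one block $M_g$. Different $g$ give different blocks.

If $X\in M_g$ and $Y\in M_{g^{-1}}$, then $X\odot Y$ is nonzero and local by Lemma 1(b). Hence $M_g^*=M_{g^{-1}}$.

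Write $b_g^\delta=b^\delta_{M_g}$, and let $X\in M_g$. By Lemma 1(b), $Xb_h^\delta$ is supported on $M_{gh}$. For $Z\in M_{gh}$ we have $X^*\odot Z\in\mathcal D_h$, so
$$[Xb_h^\delta,Z]=[b_h^\delta,X^*Z]=\delta(X)\delta(Z)/n_\delta .$$
Therefore
$$Xb_h^\delta=\delta(X)\,b_{gh}^\delta\qquad(X\in M_g).\tag{10}$$
Applying $\delta$ to the case $h=1$ gives $\delta(b_g^\delta)=1$. Then (10) gives $b_g^\delta b_h^\delta=b_{gh}^\delta$. For $\delta=d$ we conclude that $w_{M_g}=1$, so $\rho(b_g)=g$. For $\delta=d_+$ we conclude that $g\mapsto b_g^+$ is an injective multiplicative map $G\to\mathcal G$.

To see that it is onto, suppose $d_+(b_M^+)=1$ and take $X\in M$. By (8), the element $X^*b_M^+$ and its local part both have Frobenius–Perron dimension $d_+(X)$. Its coefficients are nonnegative, so it equals its local part. In particular $X^*\odot X$ is local. By Lemma 1(d), $M=M_g$ for some $g\in G$.

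**Part 3.** If $X\in M_g$, then $b_1^+X=Xb_1^+=d_+(X)b_g^+$ by (10), so $X\in\mathcal E$. Conversely, a simple $X$ occurs in $b_1^+X$ with positive coefficient. If $b_1^+X$ is a multiple of $b_g^+$, it follows that $X\in M_g$. Thus $\mathcal E=\bigoplus_{g\in G}\mathcal D_g$.

By Lemma 1(b) and Part 2, $\bigoplus_{g\in H}\mathcal D_g$ is a faithfully $H$-graded fusion subcategory for each $H\le G$.

Conversely, let $\mathcal B=\bigoplus_{\gamma\in\Gamma}\mathcal B_\gamma$ be a faithfully graded fusion subcategory with trivial component $\mathcal D_1$. Each $\mathcal B_\gamma$ is stable under tensoring with $\mathcal D_1$, and $X^*\odot Y$ is local for all $X,Y\in\mathcal B_\gamma$. So the simple objects of $\mathcal B_\gamma$ form a block. By Lemma 1(d), this block is $M_{g(\gamma)}$ for a unique $g(\gamma)\in G$. The map $\gamma\mapsto g(\gamma)$ is injective, and it is a homomorphism by Lemma 1(b). ∎

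## 6. Three by-products

These are not needed for Theorems A and B.

**Schur–Weyl duality** [DNRX1, Theorem I]. Since $\rho(b_1)=\mathrm{id}$, Part 1 gives $\ker\rho=\mathrm{Gr}\,(1-b_1)$. Moreover $\rho$ maps onto $E=\bigoplus_x\operatorname{End}_{\mathbb C}\big(\operatorname{Hom}(x,A)\big)$, where $x$ runs over the simple objects of $\mathcal C$. So the nonzero multiplicity spaces $\operatorname{Hom}(x,A)$ are pairwise nonisomorphic simple $\mathrm{Gr}$-modules.

**The basis and the involution are intrinsic to $A$.** Convolution is commutative and unital [BD, §2]. By (5), $\chi_M*\chi_N$ is then a multiple of both $\chi_M$ and $\chi_N$, so it vanishes for $M\ne N$. Hence the $\chi_M$ are nonzero multiples of the primitive convolution idempotents.

Define the transpose of $f\in E$ by $(f^{\mathsf T}\otimes A)e=(A\otimes f)e$. For $M\neq N$ we get $\tau(\chi_M\chi_N^{\mathsf T})u=(\chi_M*\chi_N)u=0$. By (9), $\chi_N^{\mathsf T}$ is a multiple of $\chi_{N^*}$. Both act by $1$ on the summand $\mathbf 1$, so they are equal. Thus $\rho$ carries duality to transposition.

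**Fixed points** (compare [DNRX2, Theorem 5.3]). Let $H\le G$, let $p=|H|^{-1}\sum_{g\in H}g$, and let $B=A^H$ be the image of $p$. *The $A$-modules that are local over $B$ form $\bigoplus_{g\in H}\mathcal D_g$, and $\operatorname{End}_B(A)=\mathbb C[H]$.*

Indeed, locality over $B$ means $\lambda_X(Fp\odot X)=\hat p\odot X$. This holds on $\mathcal D_g$ for $g\in H$, since $gp=p$. Conversely, for simple $X$ it implies $\chi_Xp=p$, so $\tau(\chi_Xp)=\tau(p)=1/|H|$. Then $\tau(\chi_Xg)\ne0$ for some $g\in H$, and $X\in M_{g^{-1}}$ by (9).

The elements of $H$ are $B$-linear. If $f\in E$ is $B$-linear, then $m(f\otimes p)=fm(A\otimes p)$, so $f*p=f\circ(\mathrm{id}*p)$. By Lemma 2, $\chi_M*p$ equals $\chi_M/|H|$ if $\chi_M\in H$, and $0$ otherwise. Hence $f/|H|=f*p\in\mathbb C[H]$.

## References

[B] M. Bischoff, *Generalized orbifold construction for conformal nets*, Rev. Math. Phys. 29 (2017); arXiv:1608.00253.

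[BD] M. Bischoff, A. Davydov, *Hopf algebra actions in tensor categories*, arXiv:1811.10528.

[BJ] M. Bischoff, C. Jones, *Computing fusion rules for spherical $G$-extensions of fusion categories*, arXiv:1909.02816.

[DNRX1] C. Dong, S.-H. Ng, L. Ren, F. Xu, *Generalized symmetries from fusion actions*, arXiv:2508.13063.

[DNRX2] C. Dong, S.-H. Ng, L. Ren, F. Xu, *Categorical orbifold theory*, arXiv:2611.15630.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Math. Surveys Monogr. 205, AMS, 2015.

[K] A. Kirillov, Jr., *Modular categories and orbifold models*, Comm. Math. Phys. 229 (2002); Part II, arXiv:math/0110221.

[KO] A. Kirillov, Jr., V. Ostrik, *On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories*, Adv. Math. 171 (2002); arXiv:math/0101219.

[Mc] R. McRae, *Twisted modules and $G$-equivariantization in logarithmic conformal field theory*, Comm. Math. Phys. 383 (2021).

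[Mü] M. Müger, *Galois extensions of braided tensor categories and braided crossed $G$-categories*, J. Algebra 277 (2004).

[R] A. Riesen, *Fusion rings acting on vertex operator algebras: first steps* (2025), as described in [DNRX1, §1].

[X] F. Xu, *On intermediate conformal nets*, J. Reine Angew. Math. 692 (2014).
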